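# Scheduled Games over Relational Structures: Which Comonads Come from Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Montacute and Winskel construct a comonad on relational structures from a one-sided concurrent game and a pattern of play δ, provided the winning condition is homomorphic and δ is balanced. Its coKleisli maps are in general only some of the winning strategies. We classify all patterns of play: each is copycat performed on blocks of moves. This removes balance from their theorem and, over an expanded signature, homomorphy as well. We then give necessary and sufficient conditions for the winning strategies to be exactly the coKleisli maps of a comonad, and construct the best comonad for well-founded homomorphic winning conditions. Conversely, we show that the comonads arising exactly from games are precisely the accessible, finitely supported ones. Finally, we represent two-sided strategies as spans for every pattern of play, and prove that they never form a coKleisli category over the structures.

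## 1 Introduction

Many comparisons between relational structures are decided by games between Spoiler and Duplicator. Abramsky, Dawar and Wang [1] found that Duplicator's strategies in the pebble game are the coKleisli maps of a comonad. Comonads for other games followed [4, 12, 15]. Arboreal categories [3, 8] axiomatise the coalgebras of many of these examples, and it is known that certain logical equivalences have no suitable comonad [10].

Montacute and Winskel [13] gave a general construction. They take a concurrent game $G$ with winning condition $W$, together with a deterministic idempotent comonad $\delta$ on $G$ which fixes the pattern of play. These data determine a category $\mathbf{SD}_\delta$ of structures and winning strategies. Their comonadic characterisation [13, §6] produces a comonad $\mathrm{Rel}_\delta$ on structures when $G$ is one-sided, $W$ is homomorphic and $\delta$ is balanced.

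Even under these hypotheses, $\mathrm{Rel}_\delta$ can miss winning strategies. Their work does not say whether another comonad could do better, nor which comonads come from games. For two-sided games, they obtain a description by spans only when $\delta$ is copycat.

Our contribution is to settle these matters. The starting point is a classification of the patterns $\delta$ (Theorem 3.3). A pattern amounts to a *schedule*, which groups the moves of $G$ into blocks of one polarity, to be copied a block at a time. We then assume only that $\mathbf{SD}_\delta$ has identities, as [13] does to make it a category, and prove the following.

- The comonadic characterisation holds without balance. Over an expanded signature, it captures all winning strategies for an arbitrary $W$ (Theorem 4.2).
- Three conditions are necessary and sufficient for $\mathbf{SD}_\delta$ to be the coKleisli category of a comonad on structures (Theorem 4.5). For well-founded homomorphic $W$, one explicit comonad captures every strategy that any sound comonad captures (Theorem 4.6).
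- Over finitely many sorts, a comonad arises exactly from a game if and only if it is accessible and finitely supported (Theorem 4.9).
- Strategies are spans for every $\delta$ (Theorem 5.1), and an essentially two-sided game has no comonad (Theorem 5.2).

Several tools are borrowed. Treating deterministic strategies as sets of positions follows [11, 16, 18], and the passage to primes is that of Birkhoff and of [14]. Handling equality by a quotient appears in [6]. Recovering a comonad from small coalgebras is a density argument, as in [2, 7]. Least supports and the growth of contravariant functors come from the theory of set functors [17, 9]. Proofs are in the appendices.

## 2 Preliminaries

### 2.1 Concurrent games and strategies

An *event structure* is a partial order with finite principal down-sets, together with an irreflexive symmetric conflict relation inherited upwards. A *configuration* is a down-closed, conflict-free subset. Two configurations are *compatible* if their union is one. *Maps* are total functions that send each configuration injectively onto a configuration.

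A *game* is an event structure whose moves are positive (Player, or Duplicator) or negative (Opponent, or Spoiler). We write $x^+$ and $x^-$ for the two parts of a set of moves. All games are *race-free*: no immediate conflict joins moves of opposite polarity. The *Scott order* on configurations is
$$y\sqsubseteq x \iff y^+\subseteq x^+ \text{ and } y^-\supseteq x^- .$$
If $y\sqsubseteq x$, then $x\cup y$ is a configuration by race-freeness. Moreover,
$$y\sqsubseteq w\sqsubseteq x \implies x\cap y\subseteq w\subseteq x\cup y. \tag{1}$$

A strategy from $G$ to $G$ is a strategy in $G^\perp\|G$, where $G^\perp$ reverses polarities. We write configurations of this game as $x\|y$, with signs always read in $G$. Thus $x'\|y'\sqsubseteq x\|y$ iff $x\sqsubseteq x'$ and $y'\sqsubseteq y$.

A *position* of a strategy $\sigma:S\to E$ is the image of a configuration of $S$, and $\mathrm{Pos}(\sigma)$ is the set of finite positions. A strategy is *deterministic* if all its immediate conflicts are between Opponent moves. We use these standard facts [5, 16, 18, 19].

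**(S1)** A polarity-preserving map $\sigma:S\to E$ is a strategy iff, for finite configurations $s$ of $S$ and $t\sqsubseteq\sigma s$ of $E$, there is a unique $s'\sqsubseteq s$ with $\sigma s'=t$. In particular, $\mathrm{Pos}(\sigma)$ is $\sqsubseteq$-down-closed.

**(S2)** In a deterministic strategy, configurations with compatible images are compatible. Hence configurations are order-isomorphic to positions, and positions are closed under compatible unions and intersections. Between deterministic strategies there is at most one 2-cell $\sigma\Rightarrow\sigma'$, and it exists iff $\mathrm{Pos}(\sigma)\subseteq\mathrm{Pos}(\sigma')$.

**(S3)** A composite $\tau\odot\sigma$ of deterministic strategies is deterministic. It has the finite position $x\|y$ iff some triple $(x,w,y)$ is reached from the empty triple by adding one move at a time to one component, through triples with $x_i\|w_i\in\mathrm{Pos}(\sigma)$ and $w_i\|y_i\in\mathrm{Pos}(\tau)$.

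**(S4)** Copycat is deterministic, and its positions are the $x\|y$ with $y\sqsubseteq x$.

A position of a deterministic strategy is *+-maximal* if no Player move extends it.

### 2.2 Games over relational structures

Let $\mathfrak R(\Sigma)$ be the category of structures, nonempty in each sort, over a many-sorted relational signature $\Sigma$. The symbol $=$ always denotes identity. A structure is *discrete* if no symbol of $\Sigma$ other than equality holds of any tuple.

A *signature game* $G$ [13, §3] labels its moves by sorted variables from $V$ or constants from $C$. Moves with the same label have the same polarity and are never concurrent. For a set $X$ of moves, $\mathcal A^X$ is the set of sort-respecting assignments in $\mathcal A$ to the $V$-moves of $X$.

The winning condition $W$ is an assertion of the free logic of [13], naming no element of a particular structure. It is evaluated at a configuration $z$ and an assignment $a\in\mathcal A^z$. A variable denotes the value of its last move, and $\mathbf E(t)$ says that $t$ exists. We allow conjunctions over any set, whereas [13] allows countable ones. This only generalises our results, except in the converse construction, where we also treat the countable case.

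An *atom over $z$* is a well-sorted formula $R(g_1,\dots,g_k)$ or $g=g'$ in the $V$-moves of $z$. The *type* $\mathrm{tp}(a)$ is the set of atoms true of $a$. Quantifiers in the free logic range only over values of moves already played. So the truth of $W$ at $(z,a)$ depends only on $z$ and $\mathrm{tp}(a)$, and we may speak of *winning types* at $z$.

Each type $\tau$ has a generic realisation $a_\tau\in\mathcal A_\tau^z$. To obtain it, identify $V$-moves as $\tau$ prescribes, impose the relations in $\tau$, and add an isolated element of each sort. Every assignment satisfying $\tau$ has the form $f\circ a_\tau$ for a homomorphism $f$.

### 2.3 Spoiler-Duplicator categories

A *pattern* on $G$ is a deterministic strategy $\delta:D\to G^\perp\|G$ which is a comonad with invertible comultiplication. A strategy from $\mathcal A$ to $\mathcal B$ gives values in $\mathcal A$ to moves on the left, and values in $\mathcal B$ to moves on the right. It *follows* $\delta$ if it is deterministic and factors through $\delta$ by an open map. We need only the following description, from the analysis of the partial expansion in [13, §5].

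**(S5)** Up to isomorphism, a strategy following $\delta$ is a choice, for each Player $V$-move $e$ of $D$, of a function giving the value of $e$ from the values of the Opponent $V$-moves below $e$. Its positions are those of $\delta$, with arbitrary Opponent values and the Player values so determined. Such strategies are closed under composition.

The strategy is *winning* if, whenever one of its positions lies over a +-maximal position $x\|y$ of $\delta$, the truth of $W$ at $x$ implies its truth at $y$. The maps of $\mathbf{SD}_\delta$ are the winning strategies following $\delta$, up to isomorphism.

In the strategy $\iota_{\mathcal A}$, each Player move copies the value of the same move on the other side. One says that $\mathbf{SD}_\delta$ *has identities* if every $\iota_{\mathcal A}$ is winning. The pattern is *balanced* if $x=y$ whenever $x\|y$ is +-maximal and $W$ is satisfiable at $x$. Balance clearly implies having identities.

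## 3 Patterns of play

### 3.1 Schedules

Let $\mathcal F$ be a family of finite configurations which contains $\emptyset$ and is closed under compatible unions and intersections. For $g\in x\in\mathcal F$, let $[g]_x$ be the least member of $\mathcal F$ inside $x$ that contains $g$. Such members are the *primes* of $\mathcal F$. The *block* of a prime $p$ is
$$\mathrm{bl}(p)=\{g\in p\mid [g]_p=p\}.$$

**Lemma 3.1.** *The primes, ordered by inclusion and in conflict when incompatible, form an event structure $\Pr(\mathcal F)$. Union is an order isomorphism from its finite configurations to $\mathcal F$. Each member of $\mathcal F$ is the disjoint union of the blocks of the primes inside it.*

**Definition 3.2 (schedule).** A *schedule* on $G$ is such a family $K$ of configurations of $G$ in which each block has a single polarity. A prime takes the polarity of its block. We write $\overline K$ for the set of configurations, possibly infinite, that are unions of members of $K$.

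**Theorem 3.3 (classification of patterns).** *Patterns on $G$, up to isomorphism, correspond bijectively to schedules on $G$. The correspondence is*
$$K=\{z\mid z\|z\in\mathrm{Pos}(\delta)\},\qquad \mathrm{Pos}(\delta)=\{x\|y\mid \exists z\in K.\ y\sqsubseteq z\sqsubseteq x\}.$$

The proof is in Appendix A.2. Idempotence supplies the intermediate configuration $z$. It also excludes blocks of mixed polarity, on which $\delta\odot\delta$ would deadlock.

**Example 3.4.** The schedule of all finite configurations gives copycat. If $G$ is a tree of Player moves whose distinct branches conflict, then any set of finite branches, together with $\emptyset$, is a schedule. Keeping only the maximal finite branches gives all-in-one play, as in [12].

### 3.2 A normal form for strategies

Fix a pattern $\delta$ with schedule $K$. A *block strategy* $h$ from $\mathcal A$ to $\mathcal B$ consists of a function for each prime $p$:
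$$h_p:\mathcal A^{p^+}\times\mathcal B^{p^-}\longrightarrow\begin{cases}\mathcal B^{\mathrm{bl}(p)}&\text{if $p$ is positive,}\\ \mathcal A^{\mathrm{bl}(p)}&\text{if $p$ is negative.}\end{cases}$$
A *play* of $h$ is a triple $(z,a,b)$, with $z\in\overline K$, $a\in\mathcal A^z$ and $b\in\mathcal B^z$, satisfying the following for each prime $p\subseteq z$. The value $h_p(a|p^+,b|p^-)$ equals $b|\mathrm{bl}(p)$ if $p$ is positive, and $a|\mathrm{bl}(p)$ if $p$ is negative. Every choice of $a|z^+$ and $b|z^-$ extends to exactly one play.

**Theorem 3.5 (normal form).**

1. *Strategies following $\delta$ correspond bijectively to block strategies.*
2. *The plays of $\iota_{\mathcal A}$ are the triples $(z,a,a)$. A triple $(z,a,c)$ is a play of $k\odot h$ iff there is a $b$, necessarily unique, such that $(z,a,b)$ is a play of $h$ and $(z,b,c)$ is a play of $k$.*
3. *If $\mathbf{SD}_\delta$ has identities, then $h$ is winning iff $(z,a)\models W$ implies $(z,b)\models W$ for each play $(z,a,b)$.*

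The proof is in Appendix A.3. From now on we assume that $\mathbf{SD}_\delta$ has identities.

## 4 One-sided games

In [13], a game is one-sided if all its $V$-moves are positive. We need slightly less. Call $(G,\delta)$ *essentially one-sided* if no negative block contains a $V$-move, and *essentially two-sided* otherwise. Say that it *plays every sort* if each sort is that of a $V$-move in some block. This is tacit in [13], since $\mathrm{Rel}_\delta(\mathcal A)$ must be nonempty in each sort.

### 4.1 Obtaining comonads from games

Assume that $(G,\delta)$ is essentially one-sided and plays every sort. Define the many-sorted set
$$T\mathcal A=\{(p,g,a)\mid p\text{ prime},\ g\in\mathrm{bl}(p)\text{ a $V$-move},\ a\in\mathcal A^p\}.$$
A block strategy is now just a sort-respecting function $h:T\mathcal A\to|\mathcal B|$. For $z\in\overline K$ and $a\in\mathcal A^z$, put
$$\hat a(g)=([g]_z,\ g,\ a|[g]_z),\qquad h[a]=h\circ\hat a .$$
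The plays of $h$ are the triples $(z,a,h[a])$, and $(k\odot h)[a]=k[h[a]]$.

A homomorphism $f$ gives a strategy $Jf$ with $Jf[a]=f\circ a$. This is functorial, and $Jf\odot h=f\circ h$. Every $Jf$ is winning iff $W$ is *homomorphic on $\overline K$*, meaning that homomorphisms preserve its truth at each $z\in\overline K$.

**Definition 4.1.** A *constraint* is a pair $(z,\tau)$, where $z\in\overline K$ and $\tau$ is a set of atoms over $z$. Let $\Gamma$ be a set of constraints.

- A strategy $h$ *preserves* $\Gamma$ if $a\models\tau$ implies $h[a]\models\tau$, for all $(z,\tau)\in\Gamma$ and $a\in\mathcal A^z$.
- $\Gamma$ is a *basis* for $W$ if, for $z\in\overline K$, we have $(z,a)\models W$ iff $a\models\tau$ for some $(z,\tau)\in\Gamma$.
- $Q_\Gamma\mathcal A$ is the structure presented by the generators $T\mathcal A$ and the atoms $\tau(\hat a)$, for all $(z,\tau)\in\Gamma$ and $a\models\tau$. Equalities among these atoms generate a quotient map $q:T\mathcal A\to|Q_\Gamma\mathcal A|$, and the other atoms give the relations.

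**Theorem 4.2 (comonadic characterisation).**

1. *$Q_\Gamma$ is a comonad on $\mathfrak R(\Sigma)$ whose coKleisli category is the category of strategies preserving $\Gamma$. Its counit sends $q(p,g,a)$ to $a(g)$. The coextension of $h$ sends $q(p,g,a)$ to $q(p,g,h[a])$.*
2. *$W$ has a basis iff it is homomorphic on $\overline K$. For any basis $\Gamma$, the coKleisli category of $Q_\Gamma$ is a subcategory of $\mathbf{SD}_\delta$.*
3. *For arbitrary $W$, there are an expansion $\mathcal A\mapsto\mathcal A^*$ to a signature $\Sigma^*$, possibly with infinite arities, and a comonad on $\mathfrak R(\Sigma^*)$, such that $\mathbf{SD}_\delta$ is isomorphic to the full subcategory of its coKleisli category on the structures $\mathcal A^*$.*

The comonad $\mathrm{Rel}_\delta$ comes from one choice of basis. Its universe is $T\mathcal A$. It relates a tuple by $R$ when its entries are last moves in a +-maximal position whose left half satisfies $W$, and the corresponding values on the left are $R$-related [13, §6]. Let $\mathrm{tp}_0(a)$ consist of the atoms of $\mathrm{tp}(a)$ that are not equalities and mention only last moves.

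**Proposition 4.3.** *Let $G$ be one-sided. Suppose $W$ is homomorphic and depends, at each configuration, only on $\mathrm{tp}_0$. Then*
$$\Gamma_0=\{(z,\mathrm{tp}_0(a))\mid z\in\overline K,\ (z,a)\models W\}$$
*is a basis, and $Q_{\Gamma_0}=\mathrm{Rel}_\delta$.*

The construction of [13] interprets the equality symbol like any other relation symbol. That reading is covered by adding an ordinary binary symbol to $\Sigma$. When $W$ tests actual identity, the quotient in $Q_\Gamma$ is needed, as the third example below shows. Both results are proved in Appendix B.1.

**Example 4.4.** Let $G$ consist of two Player moves $\beta_1<\beta_2$.

(a) *An unbalanced pattern.* Take $K=\{\emptyset,\{\beta_1,\beta_2\}\}$ and $W\equiv\mathbf E(\beta_2)\to R(\beta_1,\beta_2)$. Then $\mathbf{SD}_\delta$ has identities, so Theorem 4.2 applies. The position $\{\beta_1\}\|\emptyset$ violates balance.

(b) *A missed strategy.* Take copycat and $W\equiv R(\beta_1,\beta_2)$. Duplicator wins from a loop to a single edge by answering with its source and then its target. But $\mathrm{Rel}_\delta$ of a loop contains loops, so there is no coKleisli map. With the basis consisting of $(\emptyset,\cdot)$ for no constraint at the losing configurations, that is, of the single constraint $(\{\beta_1,\beta_2\},\{R(\beta_1,\beta_2)\})$, the comonad $Q_\Gamma$ captures every winning strategy.

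(c) *Identity.* Take copycat and $W\equiv\beta_1=\beta_2\wedge R(\beta_1,\beta_2)$. For a loop $\mathcal A$, the structure $\mathrm{Rel}_\delta(\mathcal A)$ has two distinct, related elements $e_1,e_2$. Their images under the comultiplication are unrelated, because $W$ fails at the assignment $(e_1,e_2)$. In $Q_\Gamma\mathcal A$, for any basis $\Gamma$, they are identified.

### 4.2 Exact and optimal comonads

Call a comonad $(\mathbb C,\varepsilon)$ on $\mathfrak R(\Sigma)$ *sound* if it comes with an identity-on-objects functor $\Phi:\mathrm{Kl}(\mathbb C)\to\mathbf{SD}_\delta$ such that $\Phi(f\circ\varepsilon)=Jf$ for all homomorphisms $f$. Call it *exact* if $\Phi$ is an isomorphism.

For essentially two-sided games there is no $J$. Theorem 5.2 will show that there is then no identity-on-objects functor $\Phi$ at all, so such games have no sound comonad under any reading.

The *tupling* of strategies $h_i:T\mathcal A\to|\mathcal B_i|$ is the strategy $\langle h_i\rangle_i$ from $\mathcal A$ to $\prod_i\mathcal B_i$.

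**Theorem 4.5 (existence of an exact comonad).** *Let $G$ be any signature game and $\delta$ any pattern for which $\mathbf{SD}_\delta$ has identities. There is an exact comonad iff*

1. *$(G,\delta)$ is essentially one-sided and plays every sort;*
2. *$W$ is homomorphic on $\overline K$; and*
3. *the tupling of every nonempty set-indexed family of winning strategies with a common source is winning.*

*An exact comonad is unique up to isomorphism.*

Call $W$ *well-founded* if, at each $z\in\overline K$, every winning type contains a minimal winning type. This holds whenever $W$ depends on finitely many atoms at each $z$, and so whenever $\Sigma$, $C$ and $V$ are finite. Let $\Gamma_{\min}$ be the set of pairs $(z,\tau)$ with $\tau$ a minimal winning type at $z$, and write $Q_\delta$ for $Q_{\Gamma_{\min}}$.

**Theorem 4.6 (optimal comonad).** *Assume conditions 1 and 2, and let $W$ be well-founded. Then $Q_\delta$ is sound. For every sound comonad $(\mathbb C,\Phi)$, the functor $\Phi$ factors through $\mathrm{Kl}(Q_\delta)\subseteq\mathbf{SD}_\delta$. Consequently, the following are equivalent:*

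- *some comonad is exact;*
- *$Q_\delta$ is exact;*
- *every winning strategy preserves every minimal winning type.*

Both theorems are proved in Appendix B.2. In particular, $Q_\delta$ is exact whenever $W$ is, at each $z\in\overline K$, either false or a conjunction of atoms. This explains the role of the challenge moves in [13]: they let Spoiler select the conjunction to be preserved.

**Example 4.7.** Take the game of Example 4.4 with copycat and $W\equiv P(\beta_1)\vee S(\beta_1)$. All the hypotheses of [13] hold, yet no comonad is exact. Let $\mathcal A$ be a point satisfying only $P$, and $\mathcal B$ a point satisfying only $S$. Duplicator wins from $\mathcal A$ to $\mathcal A$ and from $\mathcal A$ to $\mathcal B$, but not from $\mathcal A$ to $\mathcal A\times\mathcal B$.

### 4.3 Obtaining games from comonads

We now reverse the construction. In this subsection $\Sigma$ has finitely many sorts.

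**Definition 4.8.** A comonad $\mathbb C$ is *finitely supported* if every element of every $\mathbb C\mathcal A$ is in the image of $\mathbb Cf$, for some homomorphism $f:N\to\mathcal A$ with $N$ finite and discrete. It is *accessible* if it preserves $\lambda$-directed colimits for some infinite regular cardinal $\lambda$.

**Theorem 4.9 (characterisation of game comonads).** *A comonad on $\mathfrak R(\Sigma)$ is exact for some signature game and pattern iff it is accessible and finitely supported. The game can be chosen one-sided and without causal dependencies, with homomorphic winning condition and balanced pattern.*

In this game each block is a finite discrete coalgebra. Spoiler assigns values to whole blocks, and Duplicator answers each block in ignorance of the others. Challenges test whether her answers fit together into one coKleisli map. The proof is in Appendix B.3.

**Corollary 4.10.** *Every comonad on $\mathfrak R(\Sigma)$ that preserves directed colimits and surjective homomorphisms is exact for some game. Suppose also that $\Sigma$ is countable and that $\mathbb CN$ is countable for finite discrete $N$. Then the game can be chosen countable, with its winning condition in the countable free logic of [13].*

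The corollary applies to any comonad that is naturally a quotient of the pebbling comonad by an equivalence relation depending only on the two plays compared. The Hella comonads of Ó Conghaile and Dawar [15] are built in this way, and their coKleisli isomorphisms describe bijective games. These comonads therefore need no moves assigning subsets, an extension proposed in [13] to reach bijective games. By contrast, the stream comonad $\mathcal A\mapsto\mathcal A^{\mathbb N}$ is accessible but not finitely supported, so it is exact for no game.

## 5 Two-sided games

Return to an arbitrary $(G,\delta)$ with identities, and put $H=\Pr(K)$. A presheaf $P$ on the partial order $H$ determines an event structure over $H$. Its events are the pairs $(p,t)$ with $t\in P(p)$, ordered by restriction. Two events conflict when their primes conflict, or when they disagree on a common predecessor.

Let $H(\mathcal A)$ arise from $p\mapsto\mathcal A^p$, and $H(\mathcal A,\mathcal B)$ from $p\mapsto\mathcal A^{p^+}\times\mathcal B^{p^-}$. The configurations of $H(\mathcal A)$ are the pairs $(z,a)$ with $z\in\overline K$ and $a\in\mathcal A^z$.

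A *$\delta$-span* is a pair of maps over $H$,
$$H(\mathcal A)\xleftarrow{\ l\ }H(\mathcal A,\mathcal B)\xrightarrow{\ r\ }H(\mathcal B),$$
where $l$ retains the given values of positive moves and $r$ retains those of negative moves. It is *winning* if $ls\models W$ implies $rs\models W$ for each configuration $s$.

**Theorem 5.1 (span characterisation).** *For every pattern $\delta$ with identities, $\mathbf{SD}_\delta$ is isomorphic to the category of winning $\delta$-spans, composed by pullback of event structures.*

For copycat we have $H=G$, and we recover the $G$-spans of [13, §7]. The next result shows that comonads cannot replace spans, whatever the winning condition.

**Theorem 5.2 (no two-sided comonads).** *If $(G,\delta)$ is essentially two-sided, there is no identity-on-objects functor $\mathfrak R(\Sigma)\to\mathbf{SD}_\delta$. Hence there is no identity-on-objects functor to $\mathbf{SD}_\delta$ from the coKleisli category of any comonad on $\mathfrak R(\Sigma)$.*

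Both theorems are proved in Appendix C.

## 6 Final remarks

We have determined the patterns of play, the games that have exact comonads, and the comonads that come from games. The game built in Theorem 4.9 is large and concurrent, and it would be useful to know when a sequential one suffices. The structural description of $\delta$-assertions asked for in [13] also remains open. Theorem 3.3 reduces the parameter in that question to a schedule, and Theorem 3.5 shows that only scheduled configurations matter.

## Appendix A. Patterns of play

### A.1 Proof of Lemma 3.1

If $x,x'\in\mathcal F$ are compatible and contain $g$, then $[g]_x=[g]_{x\cap x'}=[g]_{x'}$. Hence $[g]_x$ is the unique prime inside $x$ whose block contains $g$. This gives the last claim, and shows that blocks are nonempty.

The event structure axioms are immediate. A finite configuration $u$ of $\Pr(\mathcal F)$ is pairwise compatible, so $\bigcup u\in\mathcal F$. If a prime $p'$ lies inside $\bigcup u$, choose $g\in\mathrm{bl}(p')$ and $p\in u$ containing $g$. Then $p'=[g]_p\subseteq p$, so $p'\in u$. Thus union is inverse to taking the primes inside a member. ∎

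### A.2 Proof of Theorem 3.3

**From patterns to schedules.** Write $y\prec x$ for $x\|y\in\mathrm{Pos}(\delta)$, so that $K=\{z\mid z\prec z\}$. Three properties hold.

- By the counit and (S4), $y\prec x$ implies $y\sqsubseteq x$.
- By (S1), $y'\sqsubseteq y\prec x\sqsubseteq x'$ implies $y'\prec x'$, for finite configurations.
- By idempotence and (S3), $y\prec x$ implies $y\prec w\prec x$ for some $w$.

Let $y\prec x$. The set $I=\{w\mid y\prec w\prec x\}$ is nonempty, and finite by (1). Choose a $\sqsubseteq$-minimal $z\in I$, and interpolate $y\prec w\prec z$. Since $w\prec z\sqsubseteq x$, we have $w\in I$. Minimality gives $w=z$, so $z\in K$ and $y\sqsubseteq z\sqsubseteq x$. Conversely, any such $z$ gives $y\prec x$ by the second property. This proves the formula for $\mathrm{Pos}(\delta)$. We call $z$ a *witness* for $x\|y$.

By (S2), $K$ contains $\emptyset$ and is closed under compatible unions and intersections. Let $p$ be a prime and put $z=p\setminus\mathrm{bl}(p)$. Then $z\in K$, and no member of $K$ lies strictly between $z$ and $p$.

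The position $p\|p$ belongs to $\delta\odot\delta$. So some sequence as in (S3) reaches a triple $(p,w,p)$, and $w=p$ by antisymmetry. Take the union of each triple in the sequence with $(z,z,z)$. By (S2), the resulting triples still satisfy $y_i\prec w_i\prec x_i$.

At some stage $w_i=z\cup\{g\}$ with $g\in\mathrm{bl}(p)$. Choose $u,v\in K$ with
$$y_i\sqsubseteq v\sqsubseteq w_i\sqsubseteq u\sqsubseteq x_i .$$
By (1), $u,v\in\{z,p\}$. If $g$ is positive, then $g\in u$, so $u=p$ and $p^-\subseteq w_i^-=z^-$. If $g$ is negative, then $g\in v$, so $v=p$ and $p^+\subseteq w_i^+=z^+$. In either case the block has a single polarity.

**From schedules to patterns.** Given a schedule $K$, let $\mathcal F$ be the set of finite $x\|y$ having a witness in $K$, and write $y\prec x$ for membership. The family $\mathcal F$ is $\sqsubseteq$-down-closed, and $\prec$ is transitive.

Suppose $x\|y$ and $x'\|y'$ are compatible, with witnesses $z$ and $z'$. Then $y\cup y'\sqsubseteq x\cup x'$, so $x\cup x'\cup y\cup y'$ is a configuration. It contains $z$ and $z'$ by (1). Hence $z\cup z'$ and $z\cap z'$ lie in $K$, and they witness the union and the intersection. So Lemma 3.1 applies to $\mathcal F$.

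Let $z$ witness $x\|y$. We reach $(x\cup z,\,z,\,y\cup z)$ one move at a time, through triples with $y_i\prec w_i\prec x_i$. List the primes inside $z$ in an order extending inclusion, and treat their blocks in turn.

- For a positive block, add all its moves to the left component, then to the middle, then to the right.
- For a negative block, use the order right, middle, left.

Within a component, moves are added in causal order. At every step, each of the two pairs is witnessed by the member of $K$ reached just before or just after the block. We arrive at $(z,z,z)$. Finally add the positive moves $x\setminus z$ on the left and the negative moves $y\setminus z$ on the right, with witness $z$ throughout.

By transitivity, $(x\cup z)\|(y\cup z)$ is reached within $\mathcal F$ by single moves. All its blocks are therefore singletons, and so are those of its subset $x\|y$. Sending each prime to the move in its block gives a map $\delta:\Pr(\mathcal F)\to G^\perp\|G$. By Lemma 3.1 it induces an order isomorphism from finite configurations to $\mathcal F$. As $\mathcal F$ is $\sqsubseteq$-down-closed, $\delta$ is a strategy by (S1).

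An immediate conflict in $\Pr(\mathcal F)$ gives incompatible one-move extensions $t\cup\{m\}$ and $t\cup\{m'\}$ of some $t\in\mathcal F$. These are positions of copycat, so $m$ and $m'$ are in immediate conflict there. By (S4) both are Opponent moves, and $\delta$ is deterministic.

The sequence above shows that $(x\cup z)\|(y\cup z)\in\mathrm{Pos}(\delta\odot\delta)$. Since $x\|y$ lies $\sqsubseteq$-below it, $\mathcal F\subseteq\mathrm{Pos}(\delta\odot\delta)$. Transitivity gives the reverse inclusion. Now (S2) supplies a counit and an invertible comultiplication, and the comonad laws hold by uniqueness of 2-cells.

Finally, $z\|z\in\mathcal F$ iff $z\in K$. So the two constructions are mutually inverse. ∎

### A.3 Proof of Theorem 3.5

**Part 1.** Consider a Player move $g$ on the right of a finite position $x\|y$ with witness $z$. Then $g\in y^+\subseteq z$. Put $p=[g]_z$. The position $p\|p$ is compatible with $x\|y$, so by (S2) the same event $e$ of $D$ lies over this move in both.

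The down-closure of $e$ has image $x'\|y'\subseteq p\|p$. Any witness for it lies inside $p$ and contains $g$, so equals $p$. Thus $p^+\subseteq x'$ and $p^-\subseteq y'$. The Opponent moves below $e$ are therefore exactly $p^+$ on the left and $p^-$ on the right, and they determine $p$.

So Player events on the right correspond bijectively to pairs $(p,g)$ with $p$ positive and $g\in\mathrm{bl}(p)$. The left side is symmetric. Part 1 now follows from (S5). We also see that the plays over $z$ are exactly the valued positions over $z\|z$.

**Part 2.** The claim about $\iota_{\mathcal A}$ is immediate. Fix $z$, $a|z^+$ and $c|z^-$. Matching plays of $h$ and $k$ must satisfy
$$b|\mathrm{bl}(p)=\begin{cases}h_p(a|p^+,\,b|p^-)&\text{if $p$ is positive,}\\ k_p(b|p^+,\,c|p^-)&\text{if $p$ is negative.}\end{cases}$$
The right side uses $b$ only on blocks of smaller primes. By induction these equations have a unique solution $b$, which determines the rest of $a$ and $c$. So there is exactly one matching pair of plays with the given inputs.

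The composite follows $\delta$, so it also has exactly one play with these inputs. If $z$ is finite, (S3) decomposes that play through a middle configuration $w$ with $z\sqsubseteq w\sqsubseteq z$, that is, $w=z$. The play therefore comes from the matching pair. The case of infinite $z$ follows by restricting to primes.

**Part 3.** We first prove two facts.

(i) *For $z\in\overline K$, the position $z\|z$ is +-maximal.* It is a position by (S2), and it is +-maximal even in copycat.

(ii) *If $x\|y$ is +-maximal and $z=x\cap y$, then $z\in\overline K$, and $x\|z$ and $z\|y$ are +-maximal positions.*

Let $x_0\|y_0\subseteq x\|y$ be a finite position with witness $z_0$. Since $z_0\subseteq x\cup y$, the position $z_0\|z_0$ is compatible with $x\|y$. Since $z_0^+\subseteq x$ and $z_0^-\subseteq y$, it could add only Player moves. By (S2) and +-maximality it adds none. Hence $x_0\cap y_0\subseteq z_0\subseteq z$, and taking unions gives $z\in\overline K$.

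Now $x\|z$ extends $z\|z$ by Opponent moves, so it is a position. By the counit, a Player extension of it must have the form $x\|(z\cup\{g\})$ with $g\in x\setminus z$. That position is compatible with $x\|y$ and would add the Player move $g$ to it, which is impossible. The case of $z\|y$ is symmetric. This proves (ii).

By (i), a winning strategy satisfies the condition on plays. Conversely, assume that condition. Take a valued position $(x,a)\|(y,b)$ over a +-maximal $x\|y$, and let $z=x\cap y$. Then
$$(x,a)\models W\implies(z,a|z)\models W\implies(z,b|z)\models W\implies(y,b)\models W.$$
The first implication uses $\iota_{\mathcal A}$ at $x\|z$. The second uses the play $(z,a|z,b|z)$. The third uses $\iota_{\mathcal B}$ at $z\|y$. ∎

## Appendix B. One-sided games

We use a standard fact. If an identity-on-objects functor $J:\mathfrak R(\Sigma)\to\mathbf S$ has a left adjoint $Q$, then transposition identifies $\mathbf S$ with the coKleisli category of the comonad $QJ$, and identifies $Jf$ with $f\circ\varepsilon$.

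### B.1 Proofs of Theorem 4.2 and Proposition 4.3

**Theorem 4.2(1).** The strategies preserving $\Gamma$ form a category $\mathbf S$, because $(k\odot h)[a]=k[h[a]]$. It contains every $Jf$, because homomorphisms preserve atoms.

By the definition of a presented structure, precomposition with $q$ is a bijection from homomorphisms $Q_\Gamma\mathcal A\to\mathcal B$ to $\mathbf S(\mathcal A,\mathcal B)$. It is natural in $\mathcal B$, because $Jf\odot h=f\circ h$. So $J:\mathfrak R(\Sigma)\to\mathbf S$ has left adjoint $Q_\Gamma$, with unit $q$. The counit is the transpose of $\iota_{\mathcal A}$, and the coextension of $h$ is the transpose of $q\odot h$. These give the stated formulas.

**(2).** A condition with a basis is homomorphic on $\overline K$. Conversely, let $W$ be homomorphic on $\overline K$. An assignment satisfying a winning type $\tau$ is a homomorphic image of $a_\tau$, so it is winning. Thus the winning types form a basis. A strategy preserving a basis is winning by Theorem 3.5(3).

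**(3).** For each $z\in\overline K$, add a symbol $W_z$ whose arguments are indexed by the $V$-moves of $z$. In $\mathcal A^*$, interpret it as $\{a\mid(z,a)\models W\}$. Apply part 1, whose proof does not use finiteness of arities, to the constraints $(z,\{W_z\})$. By Theorem 3.5(3), the strategies from $\mathcal A^*$ to $\mathcal B^*$ preserving these constraints are exactly the winning ones. ∎

**Proposition 4.3.** Let $(z,\tau)\in\Gamma_0$. Form the structure on the $V$-moves of $z$ with just the relations in $\tau$, adding a point of each sort. Its generic assignment has $\mathrm{tp}_0$ equal to $\tau$, so it is winning. It maps homomorphically to every assignment satisfying $\tau$. Hence $\Gamma_0$ is a basis.

As $\Gamma_0$ has no equalities, $Q_{\Gamma_0}\mathcal A$ has universe $T\mathcal A$. Its $R$-tuples are the $(\hat a(g_1),\dots,\hat a(g_k))$ for which $(z,a)\models W$, the $g_i$ are last in $z\in\overline K$, and $R(a(g_1),\dots,a(g_k))$ holds. This is the definition of $\mathrm{Rel}_\delta$ restricted to positions $z\|z$.

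Other +-maximal positions $x\|y$ contribute nothing more. By the proof of Theorem 3.5(3), $W$ passes from $x$ to $z=x\cap y$. Since $G$ is one-sided, $y$ and $z$ have the same $V$-moves. The formulas for the counit and coextension are those of [13]. ∎

### B.2 Proofs of Theorems 4.5 and 4.6

For a sound comonad, we have
$$\Phi(f\circ\varphi)=Jf\odot\Phi(\varphi)=f\circ\Phi(\varphi).$$
Applying this to product projections shows that $\Phi$ preserves tupling.

**Theorem 4.5, necessity.** Essential one-sidedness follows from Theorem 5.2, whose proof is independent of this appendix. Suppose a sort is not played. Take a discrete structure with two elements of that sort. It has two endomorphisms $f,f'$ that are the identity on other sorts and are distinct constants on this one. Then $Jf=Jf'$ while $f\varepsilon\ne f'\varepsilon$, contradicting exactness.

Condition 2 holds because each $Jf$ is winning. Condition 3 holds because $\Phi$ is full and preserves tupling.

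**Sufficiency.** Fix $\mathcal A$. For each atom over $T\mathcal A$ that fails under some winning strategy from $\mathcal A$, choose such a strategy. Add $\iota_{\mathcal A}$ to this set of strategies, and let $u$ be their tupling, which is winning.

Let $Q\mathcal A$ be the substructure of the product induced on the image of $u$. It is nonempty in each sort. Passing to an induced substructure does not alter types, so $u$ is a winning strategy from $\mathcal A$ to $Q\mathcal A$.

Every atom true under $u$, including every equality, is true under each winning $h$ from $\mathcal A$. Hence $h=f\circ u$ for a unique homomorphism $f$ with domain $Q\mathcal A$. Conversely, each $f\circ u$ is winning by condition 2. Thus $Q$ is left adjoint to $J:\mathfrak R(\Sigma)\to\mathbf{SD}_\delta$, and gives an exact comonad.

Every exact comonad arises from a left adjoint to $J$, which gives uniqueness. ∎

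**Theorem 4.6.** The winning types form a basis. By well-foundedness, so do the minimal ones. Hence $Q_\delta$ is sound.

Let $\varphi:\mathbb C\mathcal A\to\mathcal B$ and $h=\Phi(\varphi)$. Let $\tau$ be a minimal winning type at $z$, and let $a\in\mathcal A^z$ satisfy $\tau$. Write $a=f\circ a_\tau$. The strategy
$$\langle\iota_{\mathcal A_\tau},\ h\odot Jf\rangle=\Phi\langle\varepsilon,\ \varphi\circ\mathbb Cf\rangle$$
from $\mathcal A_\tau$ to $\mathcal A_\tau\times\mathcal B$ is winning. It sends $a_\tau$ to $(a_\tau,h[a])$, whose type is $\tau\cap\mathrm{tp}(h[a])$. That type is therefore winning, and by minimality it equals $\tau$. So $h[a]\models\tau$.

Thus $h$ preserves $\Gamma_{\min}$, and it is a coKleisli map of $Q_\delta$. The equivalences follow at once. ∎

### B.3 Proofs of Theorem 4.9 and Corollary 4.10

Write $\nu$ for comultiplication. Coalgebras are Eilenberg-Moore coalgebras.

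**Lemma B.1.** *If $\mathbb C$ is finitely supported, each element of $\mathbb C\mathcal A$ is in the image of a coalgebra morphism from a finite discrete coalgebra.*

*Proof.* Each $\mathbb Cf$ is a coalgebra morphism, so we may assume that $\mathcal A$ is discrete. Then $\mathbb C\mathcal A$ is discrete too, since it maps to $\mathcal A$. It suffices to place each element of a discrete coalgebra $(Y,\alpha)$ in a finite subcoalgebra. All structures in this proof are discrete, so all sort-respecting functions are homomorphisms.

Say that a subset $S\subseteq Y$ *supports* $t\in\mathbb CY$ if $\mathbb Cf(t)=\mathbb Cf'(t)$ whenever $f,f':Y\to Z$ agree on $S$. Supports are closed under binary intersection. Indeed, if $f,f'$ agree on $S\cap S'$, the function equal to $f$ on $S$ and to $f'$ elsewhere agrees with $f'$ on $S'$. Since $t$ has a finite support, it has a least support, which is finite.

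Let $s(y)$ be the least support of $\alpha(y)$. We have $y\in s(y)$, because $f(y)=\varepsilon(\mathbb Cf(\alpha y))$ for every $f$. Given $y_1$, choose $y_2,\dots,y_n$ so that all sorts occur, and put $S=\bigcup_j s(y_j)$. The inclusion $i:S\to Y$ has a retraction $r$. Write $U\subseteq\mathbb CY$ for the image of $\mathbb Ci$.

Let $y$ be one of the $y_j$. As $ir$ is the identity on $s(y)$, we have $\alpha y=\mathbb C(ir)(\alpha y)\in U$. By naturality of $\nu$, the element $\mathbb C\alpha(\alpha y)=\nu(\alpha y)$ lies in the image of $\mathbb{CC}i$. It is therefore supported by $U$.

Suppose $f,f':Y\to Z$ agree on $\alpha^{-1}U$. Extend them along the injection $\alpha$ to $g,g':\mathbb CY\to Z$, using common values outside its image. Then $g,g'$ agree on $U$, so
$$\mathbb Cf(\alpha y)=\mathbb Cg(\mathbb C\alpha(\alpha y))=\mathbb Cg'(\mathbb C\alpha(\alpha y))=\mathbb Cf'(\alpha y).$$
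Hence $s(y)\subseteq\alpha^{-1}U$.

We conclude that $\alpha(S)\subseteq U$, so $\alpha$ restricts to a map $S\to\mathbb CS$. The coalgebra laws are inherited because $i$ and $\mathbb{CC}i$ are split monomorphisms. ∎

**Theorem 4.9, necessity.** An exact comonad is isomorphic to the comonad $Q$ of Appendix B.2, whose unit $u_{\mathcal A}:T\mathcal A\to|Q\mathcal A|$ is surjective.

Given $(p,g,a)\in T\mathcal A$, let $N$ be the discrete structure on the $V$-moves of $p$, with an extra point of each sort. Write $a=f\circ a_0$, where $a_0\in N^p$ is the inclusion. Naturality of the unit gives
$$u_{\mathcal A}(p,g,a)=Qf(u_N(p,g,a_0)).$$
So $Q$ is finitely supported.

Take a regular $\lambda$ greater than $\aleph_0$, $|G|$ and $|\Sigma|$. Let $\mathcal A$ be a $\lambda$-directed colimit of structures $\mathcal A_i$. Since primes are finite, $T\mathcal A$ is the colimit of the $T\mathcal A_i$. A compatible family of winning strategies from the $\mathcal A_i$ to $\mathcal B$ therefore glues to a unique strategy $h$.

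There are fewer than $\lambda$ moves and atoms over any $z$. So each $a\in\mathcal A^z$ lifts to an assignment of the same type in some $\mathcal A_i$, and $h$ is winning. Thus
$$\mathrm{Hom}(Q\mathcal A,\mathcal B)\cong\lim_i\mathrm{Hom}(Q\mathcal A_i,\mathcal B),$$
and $Q$ preserves the colimit.

**Sufficiency.** Let $\mathbb C$ be finitely supported and preserve $\lambda$-directed colimits. Call a structure *small* if it has fewer than $\lambda$ elements and related tuples. Each $\mathcal A$ is the $\lambda$-directed colimit of its small substructures, not necessarily induced. Consequently:

- **(α)** Every related tuple of $\mathbb C\mathcal A$ is the image of a related tuple of $\mathbb CF$, for some small $F\subseteq\mathcal A$.
- **(β)** Two elements of $\mathbb CF$ with the same image in $\mathbb C\mathcal A$ have the same image in $\mathbb CF'$, for some small $F'$ with $F\subseteq F'\subseteq\mathcal A$.

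For a discrete coalgebra $(X,\alpha)$ and a function $a:X\to\mathcal A$, put $a^\sharp=\mathbb Ca\circ\alpha$. This is the unique coalgebra morphism $X\to\mathbb C\mathcal A$ with $\varepsilon a^\sharp=a$.

*The game.* Fix representatives for the isomorphism classes of finite discrete coalgebras and of small structures. Let $I$ be the set of triples $i=(X_i,F_i,m_i)$, where $X_i$ and $F_i$ are such representatives and $m_i:X_i\to\mathbb CF_i$ is a coalgebra morphism. Every representative $X$ occurs as some $X_i$.

For each $i\in I$ and $x\in X_i$, take a Player move $(i,x)$ labelled by its own variable. The moves with a given $i$ form *block $i$*. Consider these sets of atoms:

- $\tau_{ij}=\{(i,x)=(j,x)\mid x\in X_i\}$, whenever $X_i=X_j$;
- $\tau_F$, for each representative $F$, consisting of the atoms over the blocks with $F_i=F$ that hold in $\mathbb CF$ under the assignment $m(i,x)=m_i(x)$.

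For each such $\tau$, add an Opponent move labelled by a new constant $c_\tau$. These challenges conflict pairwise. There is no other conflict and no causal dependency.

Let $K$ consist of the finite configurations that are unions of blocks and at most one challenge. It is a schedule, whose primes are the blocks and the single challenges. The winning condition is
$$W\equiv\bigwedge_{g,g'\text{ in one block}}\big(\mathbf E(g)\to\mathbf E(g')\big)\ \wedge\ \bigwedge_\tau\Big(\mathbf E(c_\tau)\to\bigwedge\tau\Big).$$
The game is one-sided and $W$ is homomorphic.

Suppose $x\|y$ is +-maximal and $W$ is satisfiable at $x$. Then $x$ contains no partial block, and $y\setminus x$ contains at most a challenge. So $x\cup y\in\overline K$. The position $(x\cup y)\|(x\cup y)$ extends $x\|y$ by Player moves only, so $x=y$. Thus the pattern is balanced.

By Theorem 3.5, a winning strategy is a family of functions $h_i:\mathcal A^{X_i}\to\mathcal B^{X_i}$ preserving every $\tau_{ij}$ and every $\tau_F$. Preserving the $\tau_{ij}$ means that $h_i$ depends only on $X_i$, and we then write it as $h_{X_i}$. By Lemma B.1, the assignment $m$ defining $\tau_F$ is onto $\mathbb CF$. So the assignments satisfying $\tau_F$ are exactly those of the form $e\circ m$, with $e:\mathbb CF\to\mathcal A$ a homomorphism.

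*From coKleisli maps to strategies.* For $\varphi:\mathbb C\mathcal A\to\mathcal B$, define
$$\Phi(\varphi)_X(a)=\varphi\circ a^\sharp .$$
Write $e^\dagger=\mathbb Ce\circ\nu$ for coextension. Since $(e\,m_i)^\sharp=e^\dagger m_i$, the strategy $\Phi(\varphi)$ sends $e\circ m$ to $(\varphi e^\dagger)\circ m$. It therefore preserves $\tau_F$, and is winning.

The equations $(\varphi a^\sharp)^\sharp=\varphi^\dagger a^\sharp$ and $\varepsilon a^\sharp=a$ show that $\Phi$ is a functor with $\Phi(f\varepsilon)=Jf$. It is faithful by Lemma B.1.

*From strategies to coKleisli maps.* Let $h$ be winning. By Lemma B.1, every element of $\mathbb C\mathcal A$ has the form $a^\sharp(x)$. We set
$$\varphi(a^\sharp(x))=h_X(a)(x).$$

To see that this is well defined, suppose $a^\sharp(x)=a'^\sharp(x')$, where $a:X\to\mathcal A$ and $a':X'\to\mathcal A$. By (β), there are a representative $F$, a homomorphism $f:F\to\mathcal A$ and factorisations $a=fa_0$, $a'=fa_0'$ with $a_0^\sharp(x)=a_0'^\sharp(x')$.

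Put $i=(X,F,a_0^\sharp)$ and $i'=(X',F,a_0'^\sharp)$. The atom $(i,x)=(i',x')$ belongs to $\tau_F$. The assignment $f\varepsilon m$ satisfies $\tau_F$, and it restricts to $a$ on block $i$ and to $a'$ on block $i'$. Since $h$ preserves $\tau_F$, we get $h_X(a)(x)=h_{X'}(a')(x')$.

For any $f:F\to\mathcal A$, we have $(f\varepsilon m_i)^\sharp=\mathbb Cf\circ m_i$. Hence
$$h[f\varepsilon m]=\varphi\circ\mathbb Cf\circ m .$$
The left side satisfies $\tau_F$, so $\varphi\circ\mathbb Cf$ is a homomorphism. By (α), $\varphi$ is a homomorphism. By construction $\Phi(\varphi)=h$, so $\Phi$ is an isomorphism. ∎

**Corollary 4.10.** Let $\mathcal A^0$ be the discrete structure on the universe of $\mathcal A$. The map $\mathbb C\mathcal A^0\to\mathbb C\mathcal A$ is surjective, and $\mathcal A^0$ is a directed colimit of finite discrete structures. So $\mathbb C$ is finitely supported, and Theorem 4.9 applies with $\lambda=\aleph_0$.

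Under the countability hypotheses, there are countably many representatives $F$ and $X$. Each $\mathbb CF$ is countable, being an image of $\mathbb CF^0$. So $I$, the set of challenges and each $\tau$ are countable. ∎

## Appendix C. Two-sided games

### C.1 Proof of Theorem 5.1

Consider event structures arising from presheaves on $H$. Maps between them over $H$ are exactly the natural transformations. Indeed, a configuration has at most one event over each prime, so preserving down-closed sets forces naturality. Conversely, a natural transformation preserves down-closure and consistency, and is injective on configurations.

A $\delta$-span thus extends each element of $\mathcal A^{p^+}\times\mathcal B^{p^-}$ to a pair in $\mathcal A^p\times\mathcal B^p$, compatibly with restriction. The values outside $\mathrm{bl}(p)$ are forced by smaller primes. The missing values on $\mathrm{bl}(p)$ are unconstrained, and they form a function $h_p$. So $\delta$-spans correspond to block strategies, and configurations of the vertex correspond to plays. The two notions of winning agree by Theorem 3.5(3).

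The pointwise pullback of presheaves gives the pullback of the associated event structures. To see this, take two maps out of an event structure that agree in the common codomain. They pair to a unique function into the pointwise pullback. On a configuration, this function is injective and has conflict-free image. The image is also down-closed, because each of the two component images is down-closed and has at most one event over each prime.

For the spans of $h$ and $k$, the pullback over $p$ consists of the matching pairs of plays $(p,a,b)$ and $(p,b,c)$. By Theorem 3.5(2), it is isomorphic to $H(\mathcal A,\mathcal C)$, and its legs are those of $k\odot h$. Under the same correspondence, $\iota_{\mathcal A}$ is the identity span. ∎

### C.2 Proof of Theorem 5.2

Choose a minimal negative prime $p$ whose block contains a $V$-move. Let $n\ge1$ be the number of $V$-moves in that block. By minimality, these are all the negative $V$-moves of $p$. The plays of a strategy $h$ over $p$ are therefore described by two functions
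$$h^+:\mathcal A^{p^+}\to\mathcal B^{p^+},\qquad h^-:\mathcal A^{p^+}\times\mathcal B^{p^-}\to\mathcal A^{p^-}.$$
By Theorem 3.5(2), we have $\iota^-(a,b)=b$ and
$$(k\odot h)^+=k^+\circ h^+,\qquad (k\odot h)^-(a,c)=h^-\big(a,\,k^-(h^+a,c)\big).$$

Suppose $L:\mathfrak R(\Sigma)\to\mathbf{SD}_\delta$ is an identity-on-objects functor. Regard a nonempty set $X$ as the discrete structure with a copy of $X$ in each sort.

For a pointed set $X$, with base point $x_0:1\to X$, let $a_X\in X^{p^+}$ be the unique value of $(Lx_0)^+$. Every pointed map $f:X\to Y$ satisfies $(Lf)^+a_X=a_Y$. Hence
$$P(X)=X^n,\qquad P(f)=(Lf)^-(a_X,-)$$
defines a contravariant functor from pointed sets to sets.

The constant pointed map $0:2\to2$ factors through $1$, and $P(1)$ is a singleton. So $P(0)$ is constant, say with value $t_0$. Choose $t\in P(2)$ with $t\neq t_0$.

For $U\subseteq X\setminus\{x_0\}$, let $\chi_U:X\to2$ be its characteristic map. For $x\ne x_0$, let $i_x:2\to X$ be the pointed map selecting $x$. Then
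$$P(i_x)\big(P(\chi_U)\,t\big)=P(\chi_U\circ i_x)\,t=\begin{cases}t&\text{if }x\in U,\\ t_0&\text{otherwise.}\end{cases}$$
So $U\mapsto P(\chi_U)\,t$ is injective, and $2^{|X|-1}\le|X|^n$. This fails for large finite $X$.

The last claim follows because every comonad has an identity-on-objects functor from $\mathfrak R(\Sigma)$ to its coKleisli category. ∎
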